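\documentclass[aip,jcp,preprint,amsmath,amssymb]{revtex4-2}
\usepackage[version=4]{mhchem}

\begin{document}

\title{A Sharp Phase Rule for the Reaction Paths of Enzymatic Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many dynamical phases can coexist in the reaction paths of a single enzyme at a finite observation time. For any mechanism with $N+1$ enzyme states, one binding-competent state, and detailed balance apart from product release, we prove that the distribution of the number of unbinding events is a sum of at most $N+1$ log-concave components. This holds for all rate constants and all times. The Landau free energy therefore has at most $N+1$ wells separated by barriers higher than $\ln 2$. The bound is sharp: the $N$-step sequential mechanism can have $N+1$ wells with arbitrarily high barriers. For the Michaelis--Menten mechanism we exclude a third peak of any size, and we obtain the time at which the second peak disappears when catalysis is slow. We also derive the previously observed ratio $1.32$ between the crossover time and the mean turnover time, and show that it is independent of the mechanism in the same limit.
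\end{abstract}

\maketitle

\section{Introduction}

One of the oldest results of equilibrium statistical thermodynamics is that the number of coexisting phases is limited by a simple count, whatever the details of the interactions. The \emph{large deviation principle} carries much of the equilibrium formalism over to ensembles of trajectories\cite{touchette,lecomte}, where the number of dynamic events serves as an order parameter and active and inactive phases may coexist\cite{garrahan}. It is natural to ask whether a simple count also limits the number of phases in the trajectories of a chemical reaction.

Single-molecule enzymology\cite{kou} offers a concrete setting for this question. In the Michaelis--Menten (MM) mechanism,
\begin{equation}
\ce{E + S <=>[$w_b$][$w_u$] C ->[$w_c$] E + P},
\label{eq:mm}
\end{equation}
each unbinding event restarts the reaction\cite{reuveni}. Lim and Jung\cite{limjung} took the number $K$ of these events as an order parameter. They found numerically that its distribution $P(K|\tau)$ can be bimodal at a finite observation time $\tau$, and that the active--inactive crossover time grows with the mean turnover time with a slope of about $1.32$. They also evaluated partition functions of an $N$-step mechanism, though not at fixed observation time.

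The long-time limit of such processes is now well understood. Singularities of the rate function need not signal coexistence\cite{whitelam}, and they arise generically, sometimes in sequence, when some states are transient\cite{yerrababu}. Less is known at finite times. \"Ocal \emph{et al.}\cite{ocal} recently proposed a first-passage criterion for transient bimodality, stated up to a constant factor. Exact series are available for renewal counts with multi-exponential waiting times\cite{hu}, and classical reliability theory gives log-concavity of their tail probabilities\cite{esary}. These results do not bound the number of peaks. We know of no earlier bound of this kind for the unbinding count, even for Eq.~(\ref{eq:mm}).

In this study, we show that the largest possible number of phases equals the number of enzyme states. We first factorize the Laplace transform of $P(K|\tau)$ for a general network with a single binding-competent state. We then split $P(K|\tau)$ into explicit components, each with a convex free energy, and show that the $N$-step mechanism needs all of them. Like the Aldous--Shepp bound on passage-time fluctuations\cite{aldous}, the result turns a measurable statistic into a lower bound on the number of hidden states. Finally, we return to the MM mechanism and derive its crossover time and the lifetime of its bimodality.

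\section{Theory}

\subsection{Renewal Structure of Reaction Paths}

\subsubsection{Basic Scheme}

We consider a connected Markov network of $N+1$ enzyme states, $N\geq1$, each of which is either \emph{free} or \emph{bound}. The rate from $x$ to $y$ is $w_{xy}$. We make three assumptions.
\begin{enumerate}
\item[(i)] All binding and unbinding transitions involve one free state, $\mathrm S$, in which the reaction starts.
\item[(ii)] The rates obey detailed balance, $w_{xy}e^{-E_x}=w_{yx}e^{-E_y}$ for some energies $E_x$.
\item[(iii)] In addition, one or more bound states decay irreversibly into an absorbing product state $\mathrm P$.
\end{enumerate}
The topology and the rates are otherwise arbitrary. The class contains gating, competitive inhibition, off-pathway traps and parallel catalytic channels, so both the binding time and the lifetime of the complex may be non-Poissonian.

Let $K$ be the number of unbinding events up to time $\tau>0$. A \emph{cycle} runs from $\mathrm S$ to the next unbinding event. We write $f(\lambda)$ for the Laplace transform of the density of its duration. This density has total mass $p=f(0)<1$, because an attempt ends in catalysis with probability $\epsilon=1-p$. Cycles are independent, so $\Pr(K\geq n)$ has the transform $f^n/\lambda$, and $P(K|\tau)$ has the transform
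\begin{equation}
\hat P(K|\lambda)=f(\lambda)^K\,\frac{1-f(\lambda)}{\lambda}.
\label{eq:renewal}
\end{equation}
Equivalently, $K$ is distributed as
\begin{equation}
\min\{\Gamma,\mathcal N(\tau)\},\qquad \Pr(\Gamma\geq n)=p^n,
\label{eq:min}
\end{equation}
where $\mathcal N$ is the renewal count with the normalized transform $f/p$, and $\Gamma$ is independent of $\mathcal N$.

\subsubsection{Multi-Step Process}

The principal example is the sequential mechanism of Ref.~\onlinecite{limjung},
\begin{equation}
\mathrm C^{(0)}\underset{u_0}{\overset{b_0}{\rightleftharpoons}}
\mathrm C^{(1)}\underset{u_1}{\overset{b_1}{\rightleftharpoons}}\cdots
\underset{u_{N-1}}{\overset{b_{N-1}}{\rightleftharpoons}}
\mathrm C^{(N)}\overset{b_N}{\longrightarrow}\mathrm P,
\label{eq:chain}
\end{equation}
with $\mathrm S=\mathrm C^{(0)}$. For this and every other network of the class, we show in \textbf{Appendix A} that
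\begin{subequations}
\label{eq:factor}
\begin{align}
f(\lambda)&=\frac{a}{(\lambda+\omega)(\lambda+\alpha_N)}
\prod_{j=1}^{N-1}\frac{\lambda+\beta_j}{\lambda+\alpha_j},
\label{eq:factor_a}\\
1-f(\lambda)&=\frac{\lambda+\theta_0}{\lambda+\omega}
\prod_{j=1}^{N}\frac{\lambda+\theta_j}{\lambda+\alpha_j}.
\label{eq:factor_b}
\end{align}
\end{subequations}
Here $a>0$, and with $\alpha_0\equiv0$ the constants satisfy
\begin{equation}
0<\alpha_1\leq\cdots\leq\alpha_N,\qquad 0<\omega\leq\alpha_N,\qquad
\beta_j>\alpha_j,\qquad \theta_j>\alpha_j .
\label{eq:order}
\end{equation}
If some relaxation modes are degenerate or do not couple to $\mathrm S$, the same formulas hold with a smaller $N$, which only strengthens the bounds below.

We define $z_j=1/(\lambda+\alpha_j)$, $c_j=\theta_j-\alpha_j$, $d_j=\beta_j-\alpha_j$ for $1\leq j<N$, and $d_0=0$. To each relaxation rate we assign a factor,
\begin{equation}
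G_j=(1+c_jz_j)(1+d_jz_j)^K\quad(0\leq j<N),\qquad
G_N=(1+c_Nz_N)\,z_N^K .
\end{equation}
Equation (\ref{eq:renewal}) then becomes
\begin{equation}
\hat P(K|\lambda)=\frac{a^K}{(\lambda+\omega)^{K+1}}\,G_0G_1\cdots G_N .
\label{eq:product}
\end{equation}

\subsection{Phases at Fixed Observation Time}

\subsubsection{Phase Rule}

We sort the terms of Eq.~(\ref{eq:product}) by the slowest of the rates $\alpha_j$ that they contain. This defines components $P_i(K|\tau)$ with the transforms
\begin{subequations}
\label{eq:components}
\begin{align}
\hat P_i&=\frac{a^K}{(\lambda+\omega)^{K+1}}\,(G_i-1)\,G_{i+1}\cdots G_N
\qquad(0\leq i<N),\\
\hat P_N&=\frac{a^K}{(\lambda+\omega)^{K+1}}\,G_N .
\end{align}
\end{subequations}
Their sum telescopes to Eq.~(\ref{eq:product}). Our main result, proved in \textbf{Appendix B}, is the following. \emph{For every network satisfying (i)--(iii) and every $\tau>0$, each component is positive and log-concave in $K$:}
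\begin{equation}
P(K|\tau)=\sum_{i=0}^{N}P_i(K|\tau),\qquad
P_i(K|\tau)^2\geq P_i(K-1|\tau)\,P_i(K+1|\tau)\quad(K\geq1).
\label{eq:main}
\end{equation}
\emph{Moreover, $P_0(K+1|\tau)\leq p\,P_0(K|\tau)$.} Each component has a convex free energy $-\ln P_i$, and in this sense it is a single phase. The component $P_0$ is the inactive phase, peaked at $K=0$.

Equation (\ref{eq:main}) restricts the observable Landau free energy $\mathcal F(K)=-\ln P(K|\tau)$. We say that $\mathcal F$ has $W$ wells separated by barriers higher than $\Delta$ if there are integers $0\leq m_1<v_1<m_2<\cdots<v_{W-1}<m_W$ with
\begin{equation}
\mathcal F(v_j)>\max\{\mathcal F(m_j),\mathcal F(m_{j+1})\}+\Delta
\qquad(1\leq j<W).
\end{equation}
Then
\begin{equation}
W\leq N+1\qquad\text{whenever }\Delta\geq\ln2 .
\label{eq:rule}
\end{equation}
To see this, put $v_0=-1$ and $v_W=\infty$, where all probabilities vanish. The barrier condition gives $P(m_j)>P(v_{j-1})+P(v_j)$ for every $j$. Each $P_i$ is unimodal, and we choose one maximum point for each. If none of these $N+1$ points lay strictly between $v_{j-1}$ and $v_j$, every $P_i$ would be monotone on $[v_{j-1},v_j]$. We would then have $P_i(m_j)\leq P_i(v_{j-1})+P_i(v_j)$, and the sum over $i$ would be a contradiction. Each of the $W$ disjoint intervals therefore contains a chosen point, which proves Eq.~(\ref{eq:rule}).

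The number $N+1$ cannot be lowered in Eq.~(\ref{eq:main}) or in Eq.~(\ref{eq:rule}). \emph{For every $N$, $\tau$ and $\Delta$, there are positive rates for which the sequential mechanism (\ref{eq:chain}) has $N+1$ wells separated by barriers higher than $\Delta$} (see \textbf{Appendix C}). The picture of one active and one inactive phase is thus incomplete for every $N\geq2$. Conversely, a distribution with $W$ such wells, $\Delta\geq\ln2$, rules out every mechanism of the class with fewer than $W$ states, and no rate constant has to be fitted.

High barriers come at a price in statistical weight. The tail probability $\Pr(K\geq n)$ is log-concave in $n$, which is a case of a known result\cite{esary} and also follows from Appendix B. Hence $P(n|\tau)/\Pr(K\geq n)$ is nondecreasing, and
\begin{equation}
\Pr(K\geq v)\leq e^{-[\mathcal F(v)-\mathcal F(m)]}\Pr(K\geq m)\qquad(m<v).
\end{equation}
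A phase on the active side of a high barrier can have a tall peak, but it is necessarily rare.

\subsubsection{Michaelis--Menten Mechanism and Timescales}

For $N=1$ the threshold $\ln2$ can be removed (see \textbf{Appendix D}). \emph{For all rates and times, the MM distribution $P(K|\tau)$ has at most two peaks, a plateau being counted once. If there are two, then one is at $K=0$, and $w_u>w_c$.}

We next consider slow catalysis. Lim and Jung defined the crossover time $\tau^*$ as the time at which the susceptibility $\chi(s)=\tau^{-1}\partial_s^2\ln\langle e^{-sK}\rangle$ has its peak at $s=0$. This requires the third cumulant $\kappa_3(\tau)$ of $K$ to vanish. Take any network of the class, and let its catalytic rates tend to zero with the other rates fixed, so that $\epsilon\to0$. The mean $m$ and the variance of a completed cycle have finite limits. By Wald's identity, the mean turnover time $\langle\tau_\mathrm t\rangle$ is the mean duration of an attempt divided by $\epsilon$, so $\epsilon\langle\tau_\mathrm t\rangle/m\to1$.

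Suppose that $\tau/\langle\tau_\mathrm t\rangle\to x>0$. Chebyshev's inequality gives $\epsilon\mathcal N(\tau)\to x$ in probability, while $\epsilon\Gamma$ tends in distribution to a unit exponential variable $\mathcal E$. By Eq.~(\ref{eq:min}), $\epsilon K$ tends to $\min(\mathcal E,x)$. All moments converge, because those of $\epsilon\Gamma$ are bounded. The first three moments of the limit are $1-e^{-x}$, $2-2(1+x)e^{-x}$ and $6-(6+6x+3x^2)e^{-x}$. Therefore
\begin{equation}
\epsilon^3\kappa_3\big(x\langle\tau_\mathrm t\rangle\big)\longrightarrow
C(x)=2-3x^2e^{-x}-6xe^{-2x}-2e^{-3x},
\end{equation}
uniformly on compact subsets of $x>0$. We have $C(0)=C'(0)=0$, $C(\infty)=2$, and
\begin{equation}
\frac{d}{dx}\left[e^{x}C'(x)\right]=6\,(x-1+e^{-x})(1-2e^{-x}).
\end{equation}
The right-hand side changes sign once, from negative to positive. The same then holds for $C'$ and for $C$, so $C$ has exactly one positive zero $x^*$. Consequently, on any fixed compact range of $\tau/\langle\tau_\mathrm t\rangle>0$ with $x^*$ in its interior, $\kappa_3$ has a zero for small $\epsilon$, and every such zero $\tau^*$ satisfies
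\begin{equation}
\frac{\tau^*}{\langle\tau_\mathrm t\rangle}\longrightarrow x^*\simeq1.317 .
\label{eq:crossover}
\end{equation}
This accounts for the numerical slope $1.32$ of Ref.~\onlinecite{limjung} and extends it to the whole class.

The second peak survives much longer than $\tau^*$. For the MM mechanism let $\mu=w_b$, $\nu=w_u+w_c$ and $r=(\mu^2+\nu^2)/(\mu+\nu)^2$. Then $\epsilon=w_c/\nu$, $m=\mu^{-1}+\nu^{-1}$ and $\langle\tau_\mathrm t\rangle=m/\epsilon$. With $\varphi$ and $\Phi$ the standard normal density and distribution function, we define
\begin{equation}
\tau_\mathrm{off}=\frac{\eta_*^2}{r\epsilon}\,\langle\tau_\mathrm t\rangle,
\qquad
\eta_*^2\,\Phi(1+\eta_*)=(1-\eta_*)\,\varphi(1+\eta_*),
\label{eq:off}
\end{equation}
where $\eta_*\simeq0.342$ is the only positive root. \emph{Fix $w_b$, $w_u$ and $0<\delta<1$. For all sufficiently small $w_c$, $P(K|\tau)$ has two peaks throughout $\delta\langle\tau_\mathrm t\rangle\leq\tau\leq(1-\delta)\tau_\mathrm{off}$, and it is decreasing in $K$ for all $\tau\geq(1+\delta)\tau_\mathrm{off}$} (see \textbf{Appendix D}). The crossover time scales as $w_c^{-1}$, whereas the lifetime of the bimodality scales as $w_c^{-2}$.

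\section{Conclusions}

We have obtained a phase rule for enzymatic reaction paths at finite observation time. A mechanism with $N+1$ states that satisfies (i)--(iii) has at most $N+1$ phases in its unbinding statistics, and the sequential mechanism attains this number. The bound involves no long-time limit and no separation of timescales. For the MM mechanism we have also excluded a third peak and derived both timescales of the bimodal regime for slow catalysis.

Two questions remain open. First, a sum of a few log-concave terms can in general have many shallow local maxima\cite{polyanskiy}. For $N\geq2$ we have not excluded additional ripples with barriers of at most $\ln2$. Second, with several binding-competent conformations the unbinding events no longer form a renewal process, and the present factorization does not apply.

\appendix

\section{Factorization of the cycle transform}

Let $\mathsf M$ be the symmetric matrix whose diagonal holds the total exit rates, catalysis included, and whose other entries are $\mathsf M_{xy}=-\sqrt{w_{xy}w_{yx}}$. Let $\mathsf M_F$ and $\mathsf M_B$ be its free and bound blocks. By detailed balance, the probability of going from $x$ to $y$ in time $t$ without leaving the bound states is $e^{(E_x-E_y)/2}[e^{-t\mathsf M_B}]_{xy}$, and likewise for the free states. Each set of states is eventually left, so both blocks are positive definite.

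A cycle is a free path from $\mathrm S$ to $\mathrm S$, followed by binding, a bound path, and unbinding. With $v_x=\sqrt{w_{\mathrm Sx}w_{x\mathrm S}}$ for bound $x$, this gives
\begin{equation}
f=gh,\qquad g=\left[(\lambda+\mathsf M_F)^{-1}\right]_{\mathrm{SS}},\qquad
h=v^{T}(\lambda+\mathsf M_B)^{-1}v .
\end{equation}
As usual for reversible chains\cite{keilson}, the spectral theorem makes $g$ and $h$ sums of simple poles on the negative axis with positive residues. Together they have at most $N+1$ poles. If they have fewer, we lower $N$ accordingly. Each function decreases between its poles, has one simple zero between consecutive poles, and has no other zeros.

The rest of the argument is symmetric in $g$ and $h$. We may therefore assume that the leftmost poles, $-\omega$ of $g$ and $-\alpha_N$ of $h$, satisfy $\omega\leq\alpha_N$. We list the remaining poles of both functions as $-\alpha_1\geq\cdots\geq-\alpha_{N-1}$. For each of them, let $-\beta_j$ be the next zero to the left of the function to which it belongs. This gives Eq.~(\ref{eq:factor_a}) with $\beta_j>\alpha_j$.

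Next we write $1-f=g\psi$ with $\psi=1/g-h$. The poles $-y$ of $\psi$ are the zeros of $g$ and the poles of $h$. All contributions to their residues are negative, so none cancel. The function $\psi$ grows linearly at infinity and increases from $-\infty$ to $+\infty$ on each of the intervals into which its poles divide the real axis. By degree, its zeros are exactly one point $-\theta(y)$ immediately to the left of each pole $-y$, and one point $-\theta_0$ to the right of all poles. Since $\psi(0)=(1-p)/g(0)>0$, we have $\theta_0>0$. Since $1-f\to1$ at infinity,
\begin{equation}
1-f=\frac{\lambda+\theta_0}{\lambda+\omega}
\prod_{y}\frac{\lambda+\theta(y)}{\lambda+y}
\prod_{j\in g}\frac{\lambda+\beta_j}{\lambda+\alpha_j},
\end{equation}
where $y$ runs over distinct values and $j\in g$ means that $-\alpha_j$ was listed as a pole of $g$.

For a pole of $h$ we set $\theta_j=\theta(\alpha_j)$. For $j\in g$ we set $\theta_j=\beta_j$ if $-\beta_j$ is also a pole of $h$. Otherwise we cancel the factor $\lambda+\beta_j$ and set $\theta_j=\theta(\beta_j)$. In every case $\theta_j>\alpha_j$, which proves Eqs.~(\ref{eq:factor_b}) and (\ref{eq:order}).

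\section{Log-concavity of the components}

\subsection{Ordering of functions}

Let $\mathcal C$ be the set of smooth nondecreasing functions on $[0,\infty)$ that are positive for $t>0$. For $X,Y\in\mathcal C$ we write $X\preceq Y$ if $Y/X$ is nondecreasing for $t>0$. Multiplication of a Laplace transform by $1/(\lambda+\gamma)$ corresponds to the operator
\begin{equation}
(\mathbb I_\gamma X)(t)=\int_0^t e^{-\gamma s}X(t-s)\,ds .
\end{equation}
We call an operator \emph{admissible} if it is a finite product of factors $\mathbb I_\gamma$ with $\gamma$ real, and factors $1+d\,\mathbb I_\gamma$ with $d\geq0$ and $\gamma\geq0$. Admissible operators are convolutions with positive measures. They commute and map $\mathcal C$ into itself. For admissible $\mathbb A$ and $\mathbb H$ we need three facts.
\begin{enumerate}
\item[(a)] If $X\preceq Y$, then $\mathbb AX\preceq\mathbb AY$.
\item[(b)] If $X\preceq Y$, then $\mathbb HY/Y\leq\mathbb HX/X$.
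\item[(c)] If $X\in\mathcal C$ is log-concave, then $(\mathbb A\mathbb H^lX)(\tau)$ is log-concave in $l=0,1,\dots$
\end{enumerate}
These are versions of standard properties of the reversed hazard rate order\cite{sumita,esary}. We prove them in the form used here.

For (a) it suffices to treat one factor. Put $\tilde X=\mathbb I_\gamma X$, $\tilde Y=\mathbb I_\gamma Y$, $R=Y/X$ and $\tilde R=\tilde Y/\tilde X$. The ratio $\tilde R(t)$ is a weighted average of $R$ over $(0,t)$, so $\tilde R\leq R$. From $\tilde X'=X-\gamma\tilde X$ and the same equation for $\tilde Y$,
\begin{equation}
\tilde R'=(X/\tilde X)(R-\tilde R)\geq0 .
\end{equation}
This settles the first kind of factor. For the second kind, the new ratio is $(1-\vartheta)R+\vartheta\tilde R$ with $\vartheta=d\tilde X/(X+d\tilde X)$. Because $\gamma\geq0$ and $X'\geq0$,
\begin{equation}
\vartheta'=\vartheta(1-\vartheta)\left(\frac{X}{\tilde X}-\gamma-\frac{X'}{X}\right)
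\leq\vartheta\,\frac{X}{\tilde X}.
\end{equation}
The derivative of the new ratio, $(1-\vartheta)R'+(R-\tilde R)(\vartheta X/\tilde X-\vartheta')$, is therefore nonnegative.

Fact (b) follows on integrating $Y(t-s)/Y(t)\leq X(t-s)/X(t)$ against the measure of $\mathbb H$. For (c), log-concavity makes $X(t-s)/X(t)$ nondecreasing in $t$ for each $s\geq0$, where $X=0$ at negative arguments. Hence $X\preceq\mathbb HX$. By (a), $\mathbb A\mathbb H^lX\preceq\mathbb A\mathbb H^{l+1}X$, and (b) applied to this pair gives the claim.

\subsection{Components with $i<N$}

We fix $i<N$, write $c=c_i>0$ and $d=d_i\geq0$, and shift $\lambda\to\lambda-\alpha_i$. Let $B_k(t)$ be the polynomial with Laplace transform $(1+c/\lambda)(1+d/\lambda)^k-1$. We define
\begin{subequations}
\begin{align}
\mathbb A&=\mathbb I_{\omega-\alpha_i}\prod_{i<j\leq N}\left(1+c_j\mathbb I_{\alpha_j-\alpha_i}\right),\\
\mathbb H&=\mathbb I_{\omega-\alpha_i}\,\mathbb I_{\alpha_N-\alpha_i}
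\prod_{i<j<N}\left(1+d_j\mathbb I_{\alpha_j-\alpha_i}\right).
\end{align}
\end{subequations}
Both are admissible because $\alpha_j\geq\alpha_i$ for $j>i$. This is the reason for sorting by the slowest rate. Equation (\ref{eq:components}) now reads
\begin{equation}
P_i(K|\tau)=a^Ke^{-\alpha_i\tau}\,T(K,K),\qquad
T(k,l)=(\mathbb A\mathbb H^lB_k)(\tau).
\end{equation}
We will show that all three second differences of $\ln T(k,l)$ are nonpositive.

We first examine $B_k$. With $D=d/dt$, a comparison of Laplace transforms gives
\begin{equation}
\Lambda_k(t)\equiv1+\int_0^tB_k(s)\,ds=(D+c)(D+d)^k\frac{t^{k+1}}{(k+1)!},
\qquad B_{k+1}=B_k+d\,\Lambda_k .
\end{equation}
By Rolle's theorem, $D+\gamma=e^{-\gamma t}De^{\gamma t}$ maps a real polynomial without nonreal zeros to another such polynomial. Thus $\Lambda_k$ and $B_k=\Lambda_k'$ have no nonreal zeros. They also have nonnegative coefficients and positive constant terms, so both belong to $\mathcal C$ and are log-concave. In particular $T>0$. Furthermore, $B_{k+1}/B_k=1+d\,\Lambda_k/\Lambda_k'$ is nondecreasing, that is, $B_k\preceq B_{k+1}$.

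Fact (c) now gives the first inequality,
\begin{equation}
T(k,l+1)^2\geq T(k,l)\,T(k,l+2).
\label{eq:ll}
\end{equation}
Fact (a) gives $\mathbb A\mathbb H^lB_k\preceq\mathbb A\mathbb H^lB_{k+1}$, and (b) then gives the second,
\begin{equation}
T(k+1,l)\,T(k,l+1)\geq T(k,l)\,T(k+1,l+1).
\label{eq:kl}
\end{equation}

For the third, fix $l$ and set $J_0=0$ and $J_n=(\mathbb A\mathbb H^l\mathbb I_0^{\,n-1}1)(\tau)$ for $n\geq1$. By (c), the ratios $q_n=J_{n+1}/J_n$ are nonincreasing in $n$, with $q_0=\infty$. In terms of the shift $(\mathsf SJ)_n=J_{n+1}$,
\begin{equation}
T(k,l)=\left[(1+d\,\mathsf S)^k(1+c\,\mathsf S)J\right]_0 .
\end{equation}
Applying $1+d\,\mathsf S$ replaces $q_n$ by $(J_{n+1}+dJ_{n+2})/(J_n+dJ_{n+1})$, which lies in $[q_{n+1},q_n]$, and the same holds for $1+c\,\mathsf S$. After each application, the ratios are therefore still nonincreasing in $n$, and the first ratio has not increased. If $q_0^{(k)}$ is the first ratio of $(1+d\,\mathsf S)^k(1+c\,\mathsf S)J$, then $T(k+1,l)/T(k,l)=1+d\,q_0^{(k)}$ is nonincreasing in $k$. Hence
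\begin{equation}
T(k+1,l)^2\geq T(k,l)\,T(k+2,l).
\label{eq:kk}
\end{equation}

By Eqs.~(\ref{eq:ll}), (\ref{eq:kl}) and (\ref{eq:kk}), both $T(k+1,l)/T(k,l)$ and $T(k,l+1)/T(k,l)$ are nonincreasing in each argument. It follows that
\begin{equation}
\frac{P_i(K+1|\tau)}{P_i(K|\tau)}
=a\,\frac{T(K+1,K)}{T(K,K)}\,\frac{T(K+1,K+1)}{T(K+1,K)}
\end{equation}
is nonincreasing in $K$, as required.

\subsection{Remaining statements}

For $i=N$ we shift by $\omega$ instead, and obtain
\begin{equation}
P_N(K|\tau)=a^Ke^{-\omega\tau}
\left[(1+c_N\mathbb I_{\alpha_N-\omega})(\mathbb I_0\mathbb I_{\alpha_N-\omega})^K1\right](\tau).
\end{equation}
Since $\alpha_N\geq\omega$, this is positive and log-concave by (c). Equation (\ref{eq:main}) is proved.

For $i=0$ there is no shift, $B_k=c_0$ is constant, and $a\mathbb H$ is convolution with the cycle density. Thus $P_0(K|\cdot)$ is nondecreasing in time, and $P_0(K+1|\cdot)$ is its convolution with a density of mass $p$. This gives $P_0(K+1|\tau)\leq pP_0(K|\tau)$. With the same operator, $\Pr(K\geq n)=a^n(\mathbb H^n1)(\tau)$ is log-concave by (c).

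Equation (\ref{eq:rule}) also holds when $K$ counts any other backward step $\mathrm C^{(j+1)}\to\mathrm C^{(j)}$ of the chain (\ref{eq:chain}). We regard $\mathrm C^{(0)},\dots,\mathrm C^{(j)}$ as free and take $\mathrm S=\mathrm C^{(j)}$. The initial passage time from the reflecting end $\mathrm C^{(0)}$ to $\mathrm C^{(j)}$ is a sum of independent exponential times\cite{keilson}. It only adds factors $\mathbb I_\gamma$ that do not depend on $K$. The probability that this passage is unfinished is added to $P_0(0|\tau)$, which leaves $P_0$ decreasing. All components remain unimodal, and this is all that Eq.~(\ref{eq:rule}) uses.

\section{Attainment of the bound}

The least number of unimodal summands of a distribution is known as its unimodal category\cite{ghrist}. By the argument for Eq.~(\ref{eq:rule}), the example below has category exactly $N+1$.

\subsection{Choice of the cycle}

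We set $\tau=1$ by rescaling the rates. We fix an integer $Q\geq6$ and choose integers $Q=A_0<A_1<\cdots<A_N$ successively, with sum $L$. Let $t_j=1/j-1/(j+1)$ for $1\leq j<N$ and $t_N=1/N$, so that $\sum_{i\geq j}t_i=1/j$.

Consider independent attempts of the following form. Binding takes an exponential time of rate $L^2$. The attempt then has type $j$ with probability $A_j/L$. Type $0$ ends in catalysis. Type $j\geq1$ ends in unbinding after an exponential time of rate $\alpha_j=A_j/t_j$, and we choose the $A_j$ so that these rates increase strictly. The cycle transform is
\begin{equation}
f(\lambda)=\frac{1}{\lambda+L^2}\sum_{j=1}^N\frac{a_j}{\lambda+\alpha_j},\qquad
a_j=LA_j\alpha_j,\qquad p=1-\frac QL .
\label{eq:example}
\end{equation}
A first attempt of type $0$ gives $K=0$, so $P(0|1)\geq Q/L$.

Suppose that $A_0,\dots,A_{j-1}$ have been chosen. Let $s_j$ be their sum, and let $\delta_j=e^{-2(N+1)s_j}/(4Q)<1/4$. If $A_j\geq s_j$, then $s_j/L\leq1/2$. The event that the first $(N+1)L$ attempts all have type at least $j$ then has probability
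\begin{equation}
(1-s_j/L)^{(N+1)L}\geq e^{-2(N+1)s_j}=4Q\delta_j .
\end{equation}
Given this event, their durations are independent and identically distributed, with
\begin{equation}
\text{mean}=\frac1{L^2}+\frac{1}{j(L-s_j)},\qquad
\text{variance}\leq\frac1{L^4}+\frac{2}{(L-s_j)A_j}.
\end{equation}
Let $n_-=\lceil(j-\delta_j)L\rceil$ and $n_+=\lfloor(j+\delta_j)L\rfloor$. As $A_j\to\infty$, the total duration of the first $n_\pm$ attempts has conditional mean tending to $1\pm\delta_j/j$ and conditional variance $O(1/A_j)$. Both estimates are uniform in the later choices $A_{j+1},\dots,A_N>A_j$.

By Chebyshev's inequality we can therefore fix $A_j$ so large that $n_-\leq K<n_+$ has conditional probability at least $1/2$, whatever the later choices. This window contains at most $2\delta_jL$ integers and has total probability at least $2Q\delta_j$. One of its points has $P(K|1)\geq Q/L$.

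We have found points of probability at least $Q/L$ at distance less than $L/4$ from each of $0,L,\dots,NL$. Each intervening interval $[(j+\frac14)L,(j+\frac34)L]$ contains at least $L/3$ integers, and hence a point of probability at most $3/L$. All $N$ barriers are at least $\ln(Q/3)$, which exceeds $\Delta$ for large $Q$.

\subsection{Realization as a chain}

It remains to realize Eq.~(\ref{eq:example}) by the mechanism (\ref{eq:chain}). Every probability measure on $N$ distinct real points is the spectral measure, at the first basis vector, of an $N\times N$ symmetric tridiagonal matrix with nonzero off-diagonal entries\cite{deboor}. With $a=\sum_ja_j$, we thus obtain such a matrix $\mathsf M_B$ with
\begin{equation}
\left[(\lambda+\mathsf M_B)^{-1}\right]_{11}=\frac1a\sum_{j=1}^N\frac{a_j}{\lambda+\alpha_j}.
\end{equation}
Changing the signs of basis vectors makes its off-diagonal entries negative. We border it with $\mathsf M_{00}=L^2$ and $\mathsf M_{01}=\mathsf M_{10}=-\sqrt a$. The resulting matrix $\mathsf M$ is positive definite, because $\mathsf M_B$ is, and the Schur complement equals $L^2(1-p)>0$. We now define
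\begin{equation}
b_0=\mathsf M_{00},\qquad
u_{n-1}=\mathsf M_{n-1,n}^2/b_{n-1},\qquad
b_n=\mathsf M_{nn}-u_{n-1}\qquad(1\leq n\leq N).
\end{equation}
The $b_n$ are the pivots of Gaussian elimination on $\mathsf M$, so all these rates are positive. The chain with these rates has $\mathsf M$ as its matrix in Appendix A. Its cycle transform is Eq.~(\ref{eq:example}), and by Eq.~(\ref{eq:renewal}) it has the required $P(K|1)$.

\section{Peaks of the Michaelis--Menten distribution}

\subsection{Number of peaks}

Here a completed cycle is the sum of two exponential times of rates $\mu$ and $\nu$, and $p=w_u/\nu$. Let $\bar\mu=(\mu+\nu)/2$ and $\zeta^2=\bar\mu^2+\mu\nu(z-1)$. The generating function of $\mathcal N$ has the Laplace transform $(\lambda+2\bar\mu)/[(\lambda+\bar\mu)^2-\zeta^2]$, so
\begin{equation}
\left\langle z^{\mathcal N(\tau)}\right\rangle
=e^{-\bar\mu\tau}\left[\cosh\zeta\tau+\bar\mu\,\frac{\sinh\zeta\tau}{\zeta}\right].
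\label{eq:gf}
\end{equation}
At a complex zero $z$, the function $Y(t)=\sinh(\zeta t)/\zeta$ satisfies $Y''=\zeta^2Y$, $Y(0)=0$ and $Y'(\tau)=-\bar\mu Y(\tau)$. Integration by parts gives
\begin{equation}
\zeta^2\int_0^\tau|Y|^2dt=-\bar\mu|Y(\tau)|^2-\int_0^\tau|Y'|^2dt<0 .
\end{equation}
Since $\bar\mu^2\geq\mu\nu$, every zero $z$ is real and negative. Equation (\ref{eq:gf}) is entire of order $1/2$ in $z$. By Hadamard's theorem it equals $\prod_j(1-q_j+q_jz)$, with $0<q_j<1$ and $\sum_jq_j<\infty$. Thus $\mathcal N(\tau)$ is distributed as a sum of independent Bernoulli variables.

With $\rho_n=\Pr(\mathcal N=n)$, Eq.~(\ref{eq:min}) gives
\begin{equation}
D_n\equiv\frac{P(n|\tau)-P(n+1|\tau)}{p^n}
=\rho_n+(2\epsilon-1)\rho_{n+1}+\epsilon^2\Pr(\mathcal N\geq n+2).
\label{eq:diff}
\end{equation}
This is the mean of $e(\mathcal N-n)$, where $e(j)=0$ for $j<0$, $e(0)=1$, $e(1)=2\epsilon-1$, and $e(j)=\epsilon^2$ for $j\geq2$. The sequence $e$ has no subsequence with the strict signs $(-,+,-)$.

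We now use the classical variation-diminishing argument\cite{karlin}. Averaging over one Bernoulli variable replaces a sequence by equally spaced values of its piecewise linear interpolant, and this cannot create the pattern $(-,+,-)$. Nor can a pointwise limit create it. Hence $D_n$ does not contain the pattern, which means that $P(K|\tau)$ never rises, falls, and then rises again. There are at most two peaks, and if there are two, the first is at $K=0$. If $w_u\leq w_c$, then $\epsilon\geq1/2$ and every $D_n$ is positive.

\subsection{Lifetime of the second peak}

For $z$ in a small complex disc around $1$, the logarithm of Eq.~(\ref{eq:gf}) is $(\zeta-\bar\mu)\tau+O(1)$, uniformly in $\tau$ and in small $w_c$. By Cauchy's estimates,
\begin{equation}
\langle\mathcal N\rangle=\tau/m+O(1),\qquad
\sigma^2\equiv\operatorname{Var}\mathcal N=r\tau/m+O(1).
\label{eq:variance}
\end{equation}
In particular, $\sigma\to\infty$ uniformly over $\tau\geq\delta\langle\tau_\mathrm t\rangle$ as $w_c\to0$.

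For a Bernoulli sum, the characteristic function of $(\mathcal N-\langle\mathcal N\rangle)/\sigma$ tends to $e^{-t^2/2}$ as $\sigma\to\infty$. Its modulus is at most $e^{-\sigma^2[1-\cos(t/\sigma)]}\leq e^{-2t^2/\pi^2}$ for $|t|\leq\pi\sigma$. Put $y=(\langle\mathcal N\rangle-n)/\sigma$. Fourier inversion with dominated convergence, together with the central limit theorem, gives
\begin{equation}
\begin{gathered}
\sigma\rho_{n+1}=\varphi(y)+o(1),\qquad
\sigma^2(\rho_n-\rho_{n+1})=-y\varphi(y)+o(1),\\
\Pr(\mathcal N\geq n+2)=\Phi(y)+o(1),
\end{gathered}
\label{eq:llt}
\end{equation}
uniformly in $n$. With $\eta=\epsilon\sigma$, Eq.~(\ref{eq:diff}) becomes
\begin{equation}
\sigma^2D_n=U(\eta,y)+(1+\eta^2)\,o(1),\qquad
U(\eta,y)=(2\eta-y)\varphi(y)+\eta^2\Phi(y).
\end{equation}
Since $\partial_yU=[(y-\eta)^2-1]\varphi(y)$, the only local minimum in $y$ is at $y=1+\eta$. Its value is
\begin{equation}
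V(\eta)=\eta^2\Phi(1+\eta)-(1-\eta)\varphi(1+\eta).
\end{equation}
We have $V'=2\varphi(1+\eta)+2\eta\Phi(1+\eta)>0$ and $V(0)<0<V(1)$, so $V$ has a single positive zero $\eta_*$. By Eqs.~(\ref{eq:off}) and (\ref{eq:variance}), $\eta^2=\eta_*^2\,\tau/\tau_\mathrm{off}+o(1)$.

Suppose first that $\delta\langle\tau_\mathrm t\rangle\leq\tau\leq(1-\delta)\tau_\mathrm{off}$. Then $V(\eta)$ is bounded above by a negative constant, so $D_n<0$ at the positive integer $n$ for which $y$ is nearest to $1+\eta$. Also $D_0\geq\epsilon^2-2\Pr(\mathcal N\leq1)>0$, because $\Pr(\mathcal N\leq1)$ decays exponentially in $\tau\geq\delta m/\epsilon$. The distribution falls and then rises, so it has two peaks.

Suppose instead that $\tau\geq(1+\delta)\tau_\mathrm{off}$. For $y\geq-1$ we have $U(\eta,y)\geq\min\{U(\eta,-1),V(\eta)\}$. This minimum is at least a positive constant times $1+\eta^2$, so $D_n>0$ for these $n$. The sequence $\rho_n$ of a Bernoulli sum is log-concave, and by Eq.~(\ref{eq:llt}) it is already decreasing near $y=-1/2$. For $y<-1$ we therefore have $\rho_n\geq\rho_{n+1}$, and Eq.~(\ref{eq:diff}) again gives $D_n>0$. Hence $P(K|\tau)$ is decreasing for all $K$.

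\end{document}
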